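\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\fin}{\quad$\diamondsuit$\medskip}

\begin{document}
\title{A necessary and sufficient condition for Jacobi's residue formula on an affine variety\thanks{AMS classification number: 32A27, (14F10, 32C30)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an irreducible affine variety $W\subset\C^n$ of dimension $q\ge2$ and a system $P$ of $q$ polynomials with finitely many common zeros on $W$. We prove that the residues of $\omega/P_1\cdots P_q$, where $\omega$ is a polynomial $q$-form, add up to zero if and only if there is a polynomial matrix $M$ such that $F=MP$ is proper on $W$ and $\det M\,\omega/\|F\|^q$ is square integrable at infinity. Nothing is assumed about the singularities of $W$ or the zeros of $P$ at infinity. The sufficient condition extends the vanishing theorem of Berenstein, Vidras and Yger to real exponents of any sign and, under a simple additional hypothesis, to the critical degree. The converse gives the exact range of degrees in which Jacobi's formula holds. In $\C^n$, this range is always obtained from Jacobi's classical theorem by one application of the transformation law.
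\end{abstract}

\section{Introduction}

Let $W\subset\C^n$ be an irreducible algebraic variety of dimension $q\geq 1$, with coordinate ring $A$, projective closure $\overline W$ and part at infinity $W_\infty=\overline W\setminus W$. Let $P$ be a column of $q$ polynomials $P_1,\dots,P_q$ whose set $V(P)$ of common zeros on $W$ is finite. For a $q$-form $\omega$ with polynomial coefficients, put
$$
\Res[\omega/P]:=\sum_{\alpha\in V(P)}\Res_{W,\alpha}\Big[\frac{\omega}{P_1\cdots P_q}\Big].
$$
Jacobi's theorem \cite{Ja} says that, when $W=\C^n$ and $P$ has no zero at infinity, this sum is zero for $\omega=Q\,d\zeta$ with $\deg Q<\sum\deg P_j-n$. Its toric analogue is due to Khovanskii \cite{Kh}.

Several results allow zeros at infinity. P{\l}oski \cite{Pl} subtracts a Noether exponent from Jacobi's bound when these zeros are finite in number. Vidras and Yger \cite{VY}, for $W=\C^n$, and Berenstein, Vidras and Yger \cite[Theorem 1.1]{BVY}, for general $W$, assume a {\L}ojasiewicz inequality
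\begin{equation}\label{loj}
\sum_{j=1}^q\frac{|P_j(\zeta)|}{\|\zeta\|^{\delta_j}}\ge\kappa>0\qquad(\zeta\in W,\ \|\zeta\|\ge K)
\end{equation}
with positive rational $\delta_j$. They obtain $\Res[Q\,d\zeta_I/P]=0$ for $\deg Q<\sum\delta_j-q$, where $d\zeta_I=d\zeta_{i_1}\wedge\dots\wedge d\zeta_{i_q}$; see also \cite[Theorem 2.7]{SY}. On a smooth projective variety, Ein and Lazarsfeld \cite[Theorem B]{EL} handle excess zeros by asking the numerator to lie in a multiplier ideal.

All these conditions are sufficient only. Two kinds of converse are known. On a smooth surface, Griffiths and Harris \cite{GH} use Serre's construction to show that residue relations come from sections of rank two bundles. D'Andrea and Dickenstein \cite{DD} prove, for indecomposable polytopes and finitely many zeros in the simplicial part of the toric completion, that vanishing in Khovanskii's whole range forces the absence of zeros at infinity (provided there is a zero in the torus). Neither describes the vanishing that takes place for an arbitrary system in arbitrary dimension, which is the purpose of this paper.

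Section 2 recalls the duality theory that we need. Section 3 contains the analytic half of the argument, an integral criterion for vanishing. Section 4 contains the algebraic half, which shows that the criterion is also necessary. Throughout, $M$ denotes a $q\times q$ matrix with entries in $A$. A $q$-form $\eta$, with measurable coefficients, is {\it square integrable at infinity} if $|\eta\wedge\overline\eta|$ has finite integral over $W_{\rm reg}\cap\{\|\zeta\|>R\}$ for some $R$.

\begin{theorem}\label{T1}
Let $q\ge2$. For a polynomial $q$-form $\omega$, the following assertions are equivalent.
\begin{itemize}
\item[\rm(a)] $\Res[\omega/P]=0$.
\item[\rm(b)] There are a matrix $M$ and real numbers $\delta_1,\dots,\delta_q$ such that $F=MP$ has finitely many zeros on $W$ and the form
$$
\frac{\|\zeta\|^{-(\delta_1+\dots+\delta_q)}\,\det M}{\big(\sum_j|F_j|^2\,\|\zeta\|^{-2\delta_j}\big)^{q/2}}\;\omega
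$$
is square integrable at infinity.
\item[\rm(c)] There is a matrix $M$ such that $F=MP:W\to\C^q$ is proper and $\det M\,\omega/\|F\|^q$ is square integrable at infinity.
\end{itemize}
The implication {\rm(b)}$\Rightarrow${\rm(a)} also holds for $q=1$.
\end{theorem}

Taking $M$ to be the identity already improves the theorem of \cite{BVY}, in its hypothesis and in its bound.

\begin{theorem}\label{T2}
Let $q\ge1$ and assume \eqref{loj} with arbitrary real $\delta_j$. Then $\Res[Q\,d\zeta_I/P]=0$ for $\deg Q<\sum\delta_j-q$. Suppose moreover that, for some $j$, one has $\deg P_j>\delta_j$ and the top degree part of $P_j$ vanishes identically on no component of $W_\infty$. Then the same conclusion holds for
$$
\deg Q\le\delta_1+\dots+\delta_q-q .
$$
\end{theorem}

For $W=\C^n$, the additional hypothesis holds as soon as $P$ has a zero at infinity. The system $(x^{2k},y+x^2)$, with $\delta=(k,1)$ and $Q=xy^{k-1}$, shows that one cannot gain a further degree in general.

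To state the exact range of degrees for a given system, let $E_i$ be the components at infinity of the normalization of $\overline W$, and $e_i$ their multiplicities in the pull-back of the hyperplane at infinity. For $f\in A$ and for a rational $q$-form $\eta$, put
$$
\deg_Wf=\max_i\frac{-\ord_{E_i}f}{e_i},\qquad \deg_W\eta=\max_i\frac{-1-\ord_{E_i}\eta}{e_i}.
$$
On $\C^n$ these are the usual degree and $\deg_W(Q\,d\zeta)=\deg Q+n$. Regular forms, in the sense of Kunz, are recalled in Section 2.

\begin{theorem}\label{T3}
Let $q\ge2$ and $s\in\mathbb R$. The following assertions are equivalent.
\begin{itemize}
\item[\rm(a)] $\Res[\eta/P]=0$ for every regular $q$-form $\eta$ on $W$ with $\deg_W\eta<s$.
\item[\rm(b)] There are a matrix $M$ and positive integers $d_j$ such that, with $F=MP$, the sum $\sum_j|F_j|/\|\zeta\|^{d_j}$ stays between two positive constants near infinity on $W$, and $\deg_W\det M\le d_1+\dots+d_q-s$.
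\end{itemize}
In particular, if $W=\C^n$, $n\ge2$, and $V(P)\ne\emptyset$, then
\begin{multline}\label{minmax}
\min\{\deg Q\,:\,\Res[Q\,d\zeta/P]\ne0\}\\
=\max_M\Big\{\sum_{j=1}^n\deg (MP)_j-\deg\det M\Big\}-n,
\end{multline}
where $M$ runs over the matrices such that $MP$ has no zero at infinity.
\end{theorem}

The inequality $\ge$ in \eqref{minmax} is Jacobi's theorem combined with the transformation law. The new point is that equality is always attained. Duality provides a function of the right size which is congruent to $\det M$ modulo $(F)$, and the main step, Lemma \ref{key}, turns this function into an actual determinant. Section 5 gives a toric version and a vector bundle version. It also shows that $q\geq2$ is needed, and that changing the generators of the ideal $(P)$ in \eqref{loj} can miss the true range by an arbitrarily large amount.

\section{Restricted residues and completions}

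We use the following facts about an integral complex variety $X$ of dimension $q$; see \cite[Theorem 0.6 and \S\S3, 7]{Li}.

\begin{itemize}
\item Kunz's {\it regular forms} make up a coherent sheaf $\KK_X$ of rational $q$-forms, compatible with restriction to open sets. It contains the image of $\Omega^q_X$ and equals it at smooth points. A rational form which is regular outside a closed set of codimension two is regular.
\item Each closed point $\alpha$ carries a residue map $H^q_\alpha(\KK_X)\to\C$. This defines $\Res[\eta/P]$ for every regular form $\eta$ on $W$. If $F=MP$ has finitely many zeros, the transformation law gives
\begin{equation}\label{TL}
\Res[\eta/P]=\Res[\det M\,\eta/F].
\end{equation}
\item If $X$ is projective, the residue maps factor through a single linear form on $H^q(X,\KK_X)$. This form identifies ${\rm Hom}(\LL,\KK_X)$ with the dual of $H^q(X,\LL)$, for every coherent sheaf $\LL$.
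\end{itemize}

For polynomial forms, these residues agree with the analytic ones \cite[Proposition 4.1]{BVY}. They can therefore be computed by the Cauchy--Fantappi\`e formula \cite[(3.7), (3.8)]{BVY}: there is a constant $c_q$ such that
\begin{equation}\label{CF}
\Res[\omega/P]=c_q\int_{W_{\rm reg}}\Big(\sum_{j=1}^q(-1)^{j-1}s_j\bigwedge_{l\ne j}ds_l\Big)\wedge\omega\wedge d\varphi .
\end{equation}
Here $\varphi$ is any test function equal to $1$ near $V(P)$, and the $s_j$ are any smooth functions off the zeros of $P$ with $\sum s_jP_j=1$.

\medskip
A {\it completion} of $W$ is a pair $(X,H)$, where $X$ is an integral projective variety containing $W$ as an open set and $H$ is an ample effective Cartier divisor with support $|H|=X\setminus W$. Put $A_d=H^0(X,\OO(dH))\subset A$. The zeros on $|H|$ of an element of $A_d$ are its zeros as a section of $\OO(dH)$; thus an element of $A_{d-1}$, viewed in $A_d$, vanishes on all of $|H|$.

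We call $F$ a {\it Jacobi system of type} $(d_1,\dots,d_q)$, with $d_j\ge1$, if $F_j\in A_{d_j}$ and the $F_j$ have no common zero on $|H|$. Then $V(F)$ is complete and affine, hence finite. By ampleness, the common zeros on $|H|$ of any $i$ of the $F_j$ form a set of dimension at most $q-1-i$.

A {\it lattice} is a coherent sheaf $\LL$ of rational functions on $X$ with $\LL|_W=\OO_W$. We put
$$
\LL_d=H^0(X,\LL(dH)),\qquad \Omega(\LL)={\rm Hom}(\LL,\KK_X)=\{\eta\,:\,\eta\LL\subset\KK_X\}.
$$
The spaces $\LL_d$ increase with $d$, their union is $A$, and $A_e\LL_d\subset\LL_{d+e}$.

\begin{prop}\label{dual}
Let $\LL$ be a lattice on a completion of $W$.

\noindent $1)$ If $MP$ is a Jacobi system of type $(d_1,\dots,d_q)$ and $\det M\in\LL_{d_1+\dots+d_q}$, then $\Res[\eta/P]=0$ for all $\eta\in\Omega(\LL)$.

\noindent $2)$ If $\Res[\eta/P]=0$ for all $\eta\in\Omega(\LL)$, there is a Jacobi system $F=MP$ of some type $(d,\dots,d)$ such that $\det M\in\LL_{qd}+(F)$.
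\end{prop}

\pf{Proof} Let $F=MP$ be a Jacobi system, $\Theta=F_1\cdots F_q$ and $D=\sum d_j$. The open sets $X_j\subset X$ where the sections $F_j$ do not vanish are affine, and together with $W$ they cover $X$. The \v Cech complex of this cover presents $H^q(X,\LL)$ as the quotient of $A[1/\Theta]$ by
$$
\sum_{j=1}^q A\Big[1\Big/\prod_{l\ne j}F_l\Big]\;+\;\bigcup_{N\ge1}\Theta^{-N}\LL_{ND}.
$$
Let $c$ be the class of $\det M/\Theta$. Multiplication by $\eta\in\Omega(\LL)$ sends $c$ to the class of $\det M\,\eta/\Theta$ in $H^q(X,\KK_X)$. By the Mayer--Vietoris sequence of $X=W\cup(X\setminus V(F))$, this is, up to sign, the sum of the images of the local symbols of $\det M\,\eta/\Theta$ at the points of $V(F)$. By \eqref{TL}, the pairing of $\eta$ with $c$ is thus $\pm\Res[\eta/P]$. So all these residues vanish if and only if $c=0$. This proves $1)$.

For $d$ large, the ideal sheaf in $X$ of the finite scheme $P=0$, twisted by $dH$, is generated by its sections. Since $\dim|H|=q-1$, a general choice of $q$ sections is a Jacobi system $F=MP$ of type $(d,\dots,d)$. Under the hypothesis of $2)$ we have $c=0$, that is,
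$$
\Theta^{N-1}\det M\in\LL_{Nqd}+(F_1^N,\dots,F_q^N)
$$
for some $N$. It remains to multiply the $j$-th row of $M$ by $F_j^{N-1}$.\fin

\section{An Abel--Jacobi formula with real exponents (analytic approach)}

In this section $q\ge1$. Fix real numbers $\delta_j$ and put
$$
\sigma=\sum_j\delta_j,\quad r=(1+\|\zeta\|^2)^{1/2},\quad S=\sum_j|P_j|^2r^{-2\delta_j},\quad\Phi=r^{-\sigma}S^{-q/2}.
$$
The next proposition is a version, for real weights and singular varieties, of the multiplier ideal condition of \cite{EL}. Weighted kernels and resolution of singularities are used for the same purpose in \cite{VY}.

\begin{prop}\label{L2}
If $\omega$ is a polynomial $q$-form and $\Phi\omega$ is square integrable at infinity, then $\Res[\omega/P]=0$.
\end{prop}

\noindent We first show how this implies the numerical statement.

\pf{Proof of Theorem \ref{T2}} Inequality \eqref{loj} says that $S$ is bounded below near infinity. The systems $L=(L_1,\dots,L_q)$ of linear forms without common zero on $W_\infty$ are dense, so the forms $dL=dL_1\wedge\dots\wedge dL_q$ span all constant $q$-forms. We may therefore take $\omega=Q\,dL$. The map $L:W\to\C^q$ is finite, of some degree $m$, and $r$ is comparable to $1+\|L\|$ on $W$. Let $J(R)$ be the integral of $\Phi^2|\omega\wedge\overline\omega|$ over $\{R\le\|L\|\le2R\}$. Then
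$$
J(R)=O\big(R^{2(\deg Q+q-\sigma)}\big).
$$
Summing over $R=2^k$ and applying Proposition \ref{L2} gives the first assertion.

Suppose now that $P_1$, of degree $d>\delta_1$ and with top degree part $p$, satisfies the additional hypothesis. We may assume $d\ge1$, as otherwise $V(P)$ is empty. The norm $N(z)=\prod_{L(\zeta)=z}P_1(\zeta)$, where roots are repeated according to multiplicity, is a polynomial of degree at most $md$. The image of $W_\infty\cap\{p=0\}$ under $L$ is a proper subset of $\mathbb P^{q-1}$. Along a line through the origin whose direction lies outside this image, each factor of $N$ grows like $\|z\|^d$. Hence $\deg N=md$.

On the shell $R\le\|L\|\le2R$ we have $|P_1|\ge c\,|N(L)|\,R^{-(m-1)d}$. For $0<\epsilon<1/(md)$ it follows that
$$
S^{-q}\le C\,S^{-\epsilon}\le C'R^{-2\epsilon(d-\delta_1)}\big(|N(L)|/R^{md}\big)^{-2\epsilon}.
$$
After a unitary change of coordinates, $N$ is a constant times $\prod_{i=1}^{md}(z_1-a_i)$, where the $a_i$ depend on $z_2,\dots,z_q$. H\"older's inequality in $z_1$ then shows that the mean value of $(|N|/R^{md})^{-2\epsilon}$ on $\{\|z\|\le2R\}$ is bounded independently of $R$. Thus
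$$
J(R)=O\big(R^{2(\deg Q+q-\sigma)-2\epsilon(d-\delta_1)}\big),
$$
and $\sum_kJ(2^k)$ still converges when $\deg Q=\sigma-q$.\fin

\pf{Proof of Proposition \ref{L2}} We may assume that $\omega\neq0$ on $W$ and that $V(P)\ne\emptyset$, so that no $P_j$ is identically zero on $W$. Apply \eqref{CF} with
$$
s_j=b_j/S,\qquad b_j=\overline{P_j}\,r^{-2\delta_j},\qquad\varphi=\theta(\log r-T),
$$
where $T$ is large and $\theta$ is a smooth function equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,\infty[$. By homogeneity of the kernel, the integrand is
\begin{equation}\label{integrand}
\frac{b_1\cdots b_q}{S^q}\Big(\sum_j(-1)^{j-1}\bigwedge_{l\ne j}\frac{db_l}{b_l}\Big)\wedge\omega\wedge\theta'(\log r-T)\,\frac{dr}r .
\end{equation}
Since $|b_j|\le r^{-\delta_j}S^{1/2}$, the first factor is at most $\Phi$ in absolute value.

Take a resolution of singularities of $\overline W$ on which the divisors of the $P_j$, of $\omega$ and of the hyperplane at infinity together have normal crossings. Cover the preimage of $W_\infty$ by finitely many coordinate polydiscs $\{|z_i|<1\}$. Choose them so small that $\Phi\omega$ is square integrable on each, and that near the closure of each one has
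$$
P_j=u_jz^{\alpha_j},\qquad\omega=u\,z^\beta\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_q}{z_q},\qquad r=\rho\,|z^\gamma| .
$$
Here $\alpha_j,\beta,\gamma\in\mathbb Z^q$, the functions $u_j,u$ are holomorphic units, and $\rho$ is smooth and positive. For $T$ large, these polydiscs cover the support of \eqref{integrand}.

In such a polydisc, $db_l/b_l$ and $dr/r$ are combinations of the $dz_i/z_i$ and $d\overline z_i/\overline z_i$ with bounded coefficients. So \eqref{integrand} is bounded by $C\,\Phi\,|z^\beta|\,d\mu$, where $d\mu$ is Lebesgue measure divided by $|z_1\cdots z_q|^2$ and $C$ does not depend on $T$. In the variables $t_i=-\log|z_i|>0$ and $\arg z_i$, the measure $d\mu$ is Lebesgue measure, and $\Phi|z^\beta|$ is comparable to $e^{-\ell(t)}$, with
$$
\ell(t)=\langle\beta-\sigma\gamma,t\rangle-q\min_j\,\langle\alpha_j-\delta_j\gamma,t\rangle .
$$
The hypothesis says that $e^{-2\ell}$ is integrable on $]0,\infty[^q$. Since $2\ell(t)=\ell(2t)$, so is $e^{-\ell}$. The form \eqref{integrand} is supported in $\{r\ge e^T\}$, so its integral tends to $0$ as $T\to\infty$, by dominated convergence.\fin

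\section{The converse (algebraic approach)}

From now on $q\ge2$. We fix a completion $(X,H)$ and a lattice $\LL$. For an ideal $\mathfrak a\subset A$, we write $V(\mathfrak a)$ for its zero set in $W$ and $\overline{V(\mathfrak a)}$ for the closure of this set in $X$.

The following lemma removes the term $(F)$ from the second part of Proposition \ref{dual}. Its Step 2 is a matrix form of Serre's construction, as used in \cite{GH}, carried out on a possibly singular surface in $W$. Steps 3 and 4 lift the result from that surface to $W$.

\begin{lemma}\label{key}
Let $F=MP$ be a Jacobi system of type $(d,\dots,d)$ with $\det M\in\LL_{qd}+(F)$. Then there is a matrix $M'$ such that $M'P$ is a Jacobi system of some type $(d_1,\dots,d_q)$ and $\det M'\in\LL_{d_1+\dots+d_q}$.
\end{lemma}

\pf{Proof} Let $M_1,\dots,M_q$ be the rows of $M$, and $\Delta=\det M$. For rows $v,w\in A^q$, put
$$
[v,w]=\det(M_1,\dots,M_{q-2},v,w),\qquad k(v,w)=(wP)\,v-(vP)\,w .
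$$
Let $\mathfrak b$ be the ideal generated by all the $[v,w]$. Put $I=(F_1,\dots,F_{q-2})$ and $Y=V(I)$, and let $\Gamma$ be the set of common zeros of $F_1,\dots,F_{q-2}$ on $|H|$. (For $q=2$, this means $\mathfrak b=A$, $I=0$, $Y=W$ and $\Gamma=|H|$.) We have $\dim\Gamma\le1$. Each component of $Y$ has dimension at least two, so it is a surface whose closure meets $|H|$ along a curve in $\Gamma$.

Cramer's relation between the $q+1$ rows $M_1,\dots,M_{q-2},v,w,z$, applied to $P$, gives
$$
[v,w](zP)+[w,z](vP)+[z,v](wP)\in I .
$$
Therefore
\begin{equation}\label{kos}
k(v,w)P=0,\qquad[k(v,w),z]\equiv[v,w]\,(zP)\pmod I .
\end{equation}
By linearity, for each $b\in\mathfrak b$ there is a row $k_b$ such that $k_bP=0$ and $[k_b,z]\equiv b\,(zP)$ modulo $I$ for all $z$.

\medskip\noindent{\it Step 1: general position.} We show that one may assume:
\begin{itemize}
\item[(i)] $V(\mathfrak b)\cap Y$ is finite;
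\item[(ii)] $\Delta\ne0$ and $\overline{V(\Delta)}\cap\Gamma$ is finite.
\end{itemize}
Let $\mathcal B$ be the finite dimensional space of matrices whose rows are constant linear combinations of the rows $k(e_a,e_b)$, where $e_1,\dots,e_q$ is the standard basis of $A^q$. We replace $M$ by $g(M+B)$, with $g\in{\rm SL}_q(\C)$ and $B\in\mathcal B$. This replaces $F$ by $gF$. By \eqref{kos}, applied to each row in turn after reordering, it does not change $\det M$ modulo $(F)$. So the hypotheses are preserved.

At a point $x\notin V(P)$, the rows $k(e_a,e_b)$ span the hyperplane $P(x)^\perp$ of rows which annihilate $P(x)$. Fix $g$; then $Y$ does not depend on $B$. For $x\in Y\setminus V(P)$, the first $q-2$ rows of $g(M+B)(x)$ define a surjective affine map from $\mathcal B$ to $(P(x)^\perp)^{q-2}$. As $\dim P(x)^\perp=q-1$, they are linearly dependent only on a subset of $\mathcal B$ of codimension at least two. Since $\dim Y=2$, condition (i) holds for general $B$.

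The set of pairs $(g,B)$ satisfying (i) is thus dense. It is constructible, so it contains a dense open set. Next, $\det(M+B)\neq0$ for general $B$, because at a point where $F(x)\ne0$ the matrix $(M+B)(x)$ can be any matrix sending $P(x)$ to $F(x)$. Fix $B$ such that $\Delta=\det(M+B)\ne0$ and (i) holds for general $g$. The set $\overline{V(\Delta)}\cap|H|$ has dimension at most $q-2$, and the $F_j$ have no common zero on it. Hence $q-2$ general linear combinations of the $F_j$ cut it in a finite set. So (ii) also holds for general $g$.

\medskip\noindent{\it Step 2: a solution modulo $I$.} By (i), the space $A/(\mathfrak b+I)$ has finite dimension. Choose a finite dimensional subspace $\mathcal V\subset A$ which maps onto it and contains $\Delta$. Then choose $N\geq1$ such that $\mathcal V\subset\LL_{(q-2+N)d}$, and put $D=(q-2+2N)d$. The rows $u_0=F_{q-1}^{N-1}M_{q-1}$ and $u_0'=F_q^{N-1}M_q$ satisfy
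$$
[u_0,u_0']\equiv G_0+aF_{q-1}^N+a'F_q^N\pmod I
$$
with $G_0\in(F_{q-1}F_q)^{N-1}\LL_{qd}\subset\LL_D$ and $a,a'\in A$. For $b,b'\in\mathfrak b$, the rows $u=u_0+k_b$ and $u'=u_0'+k_{b'}$ satisfy $uP=F_{q-1}^N$, $u'P=F_q^N$ and
$$
[u,u']\equiv G_0+(a-b')F_{q-1}^N+(a'+b)F_q^N\pmod I .
$$
Choose $b,b'$ so that $a-b'$ and $a'+b$ belong to $\mathcal V+I$. Since $A_{Nd}\mathcal V\subset\LL_D$, we obtain
\begin{equation}\label{modI}
[u,u']\equiv G\pmod I,\qquad G\in\LL_D .
\end{equation}
We are still free to add a constant multiple of $\Delta=[M_{q-1},M_q]$ to $b$. This adds the same multiple of $\Delta F_q^N\in\LL_D$ to $G$. Now $\Delta F_q$ vanishes identically on no component of $Y$, by (ii) and because $F_q$ has finitely many zeros on $\Gamma$. So we may assume that the same is true of $G$. The closure of $V(G)\cap Y$ then meets $|H|$ in a finite set.

\medskip\noindent{\it Step 3: lifting the row $u$.} As $\lambda$ varies in $\C$, the zero sets of $F_{q-1}^N+\lambda F_q^N$ on $\Gamma$ are finite and pairwise disjoint, and $F_q$ has no zero on them. Choose $\lambda$ so that this set, which we call $\Pi$, avoids $\overline{V(\Delta)}$ and the closure of $V(G)\cap Y$. Replace $u$ by $u+\lambda u'$; this preserves \eqref{modI}.

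Call an ideal $\mathfrak a$ {\it good} if $\overline{V(\mathfrak a)}\cap\Pi=\emptyset$, and call an element good if the ideal it generates is good. Thus $\Delta$, $F_q$ and $(G)+I$ are good. A product of good ideals is good, and so is an element of $A_e$ without zeros on $\Pi$. Conversely, a good ideal $\mathfrak a$ contains elements of $A_e$ without zeros on $\Pi$, for arbitrarily large $e$. Indeed, by ampleness some section of a multiple of $H$ vanishes on $\overline{V(\mathfrak a)}$ and at no point of $\Pi$, and its high powers lie in $\mathfrak a$.

\medskip\noindent{\it Claim. Let $v,w,z$ be rows such that $[v,w]$ and $([z,v])+I$ are good. Then there are rows $\widetilde z,\widetilde w$ and an integer $e\geq 1$ such that $\widetilde z\equiv z$ modulo $I$, and $[\widetilde z,\widetilde w]$ belongs to $A_e$ and has no zero on $\Pi$.}

\medskip\noindent
The ideal $([z,v])+[v,w]I$ contains the product of two good ideals, so it is good. It therefore contains an element
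$$
f=c\,[z,v]+h\,[v,w]\in A_e,\qquad c\in A,\quad h\in I,
$$
without zeros on $\Pi$, where $e$ is so large that $[z,w]\in A_{e-1}$. Then
$$
[z+hv,\,w+cv]=[z,w]+f
$$
belongs to $A_e$ and agrees with $f$ on $|H|$. This proves the claim.

We apply the claim twice. First take $v=k(M_{q-1},M_q)$, $w=M_q$ and $z=u'$. This is allowed, since $[v,w]=F_q\Delta$ and, by \eqref{kos}, $[z,v]\equiv-\Delta F_q^N$ modulo $I$. We get rows $v_1,w_1$ such that $v_1\equiv u'$ modulo $I$ and $[v_1,w_1]$ is good.

Next take $v=v_1$, $w=w_1$ and $z=u$. This is allowed, since $[u,v_1]\equiv G$ modulo $I$. We get rows $\widetilde u,w_2$ such that $\widetilde u\equiv u$ modulo $I$, and $\phi=[\widetilde u,w_2]$ belongs to some $A_e$ and has no zero on $\Pi$.

\medskip\noindent{\it Step 4: the last row.} By \eqref{modI}, we have $[\widetilde u,u']=G+h$ with $h\in I$. Put $\widetilde u'=\phi u'-hw_2$. Then
$$
[\widetilde u,\widetilde u']=\phi\,(G+h)-h\phi=\phi\, G\in\LL_{D+e},
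$$
while, modulo $I$,
$$
\widetilde uP\equiv F_{q-1}^N+\lambda F_q^N,\qquad\widetilde u'P\equiv\phi F_q^N .
$$
Subtracting from $\widetilde u$ and $\widetilde u'$ suitable $A$-linear combinations of $M_1,\dots,M_{q-2}$ turns these two congruences into equalities, and leaves $[\widetilde u,\widetilde u']$ unchanged.

Let $M'$ be the matrix with rows $M_1,\dots,M_{q-2},\widetilde u,\widetilde u'$. The first $q-1$ entries of $M'P$ have $\Pi$ as their common zero set on $|H|$, and the last entry has no zero on $\Pi$. So $M'P$ is a Jacobi system of type $(d,\dots,d,Nd,Nd+e)$. These integers add up to $D+e$, and $\det M'=\phi G\in\LL_{D+e}$.\fin

\begin{prop}\label{main}
Let $q\ge2$ and let $\LL$ be a lattice on a completion of $W$. Then $\Res[\eta/P]=0$ for all $\eta\in\Omega(\LL)$ if and only if there is a Jacobi system $MP$, of some type $(d_1,\dots,d_q)$, with $\det M\in\LL_{d_1+\dots+d_q}$. One can take all the $d_j$ equal.
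\end{prop}

\pf{Proof} Combine Proposition \ref{dual} and Lemma \ref{key}. For the last assertion, take a common multiple $d=n_jd_j$ of the $d_j$ and multiply the $j$-th row of $M$ by $(MP)_j^{n_j-1}$.\fin

To treat a single form $\omega$, we construct a lattice for which $\Omega(\LL)$ contains nothing but multiples of $\omega$.

\pf{Proof of Theorem \ref{T1}} Assertion (c) gives (b) with $\delta_j=0$. Assertion (b) gives (a), for any $q\geq1$, by \eqref{TL} and Proposition \ref{L2} applied to $F$ and $\det M\,\omega$. Assume (a). If $\omega=0$ on $W$, any Jacobi system $MP$ satisfies (c), so we suppose $\omega\ne0$.

By a {\it place} we mean a divisorial valuation of $\C(W)$ whose center on $\overline W$ lies in $W_\infty$. Every nonconstant $h\in\C(W)$ has a pole at some place. To see this, take a birational morphism $\widetilde W\to\overline W$, with $\widetilde W$ smooth and projective, such that $h$ becomes a morphism $\widetilde W\to\mathbb P^1$. Suppose that the preimage of $W_\infty$ does not meet $h^{-1}(\infty)$. Then its image under $h$ is finite. The general fibre of $h$ therefore maps onto a complete subset of $W$, that is, a finite set. This is impossible, since the morphism is birational and the fibres have dimension $q-1\ge1$. So $1/h$ vanishes at some point above $W_\infty$, and the order of vanishing at this point is the required place.

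The functions $h\in\C(W)$ such that $h\omega$ is regular on $W$ form a finitely generated $A$-module $\mathcal H$. Hence $f\mathcal H\subset A$ for some nonzero $f\in A$. For a finite set $\mathcal S$ of places which contains all the $\ord_{E_i}$, put
$$
\mathcal H_{\mathcal S}=\{h\in\mathcal H\,:\,v(h)\ge0\ \text{for all}\ v\in\mathcal S\}.
$$
This space has finite dimension, because $\deg_W(fh)\le\deg_Wf$ for $h\in\mathcal H_{\mathcal S}$. If it contains a nonconstant function, adding to $\mathcal S$ a place where this function has a pole lowers the dimension. We can therefore choose $\mathcal S$ so that $\mathcal H_{\mathcal S}=\C$.

By Zariski's lemma \cite[Lemma 2.45]{KM}, after repeatedly blowing up the center of a divisorial valuation finitely many times, this center becomes a divisor at whose generic point the variety is smooth. Starting from $\overline W$ with its hyperplane section at infinity, we do this for each $v\in\mathcal S$. All the centers lie at infinity. If $\nu$ is one of the blow-ups and $E$ is its exceptional divisor, then for $m$ large $m\nu^*H-E$ is ample and effective, with support $\nu^{-1}|H|$. So we obtain a completion $(X,H)$ on which each $v\in\mathcal S$ is the order along a component of $|H|$ that is not contained in the singular locus of $X$.

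Let $\pi:\widetilde X\to X$ be a resolution of singularities, and put
$$
\LL(U)=\{g\in\OO(U\cap W)\,:\,g\omega\ \text{is holomorphic on}\ \pi^{-1}(U)\}.
$$
This is a quasi-coherent subsheaf of the coherent sheaf $\omega^{-1}\pi_*\Omega^q_{\widetilde X}$. It equals $\OO_W$ on $W$, because $\omega$ is a polynomial form. So it is a lattice. At the generic point of the center of each $v\in\mathcal S$, one has $\omega\LL=\KK_X$. Consequently $h\omega\in\Omega(\LL)$ implies $h\in\mathcal H_{\mathcal S}$, and $\Omega(\LL)\subset\C\,\omega$.

By (a) and Proposition \ref{main}, there is a Jacobi system $F=MP$ of type $(d,\dots,d)$ with $\det M\in\LL_{qd}$. Let $t$ be a local equation of $H$ near a point of $|H|$. Near this point, $|t|^d\|F\|$ is bounded below, and $t^{qd}\det M\,\omega$ is holomorphic on $\widetilde X$. As $|H|$ is compact and $\pi$ is proper, it follows that $F$ is proper and that $\det M\,\omega/\|F\|^q$ is square integrable at infinity. This is (c).\fin

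\pf{Proof of Theorem \ref{T3}} Let $\iota:W\to\overline W$ be the inclusion. Let $X$ be the finite modification of $\overline W$ defined by the integral closure of $\OO_{\overline W}$ in $\iota_*\OO_W$, and let $H$ be the pull-back of the hyperplane at infinity. This is a completion. It is smooth at the generic points of $|H|$, whose components correspond to the $E_i$.

An element $f\in A$ belongs to $A_d$ if and only if $|f|=O(\|\zeta\|^d)$ on $W$, because a locally bounded rational function is integral. So the growth condition in (b) says exactly that $F$ is a Jacobi system of type $(d_1,\dots,d_q)$.

Let $\LL$ be the sheaf of functions which are regular on $W$ and have order at least $\lceil se_i\rceil$ along each $E_i$. It is a quasi-coherent subsheaf of the direct image of a divisorial sheaf on the normalization, hence a lattice. We have
$$
\LL_d=\{f\in A\,:\,\deg_Wf\le d-s\}.
$$
Regularity of forms can be tested in codimension one. So $\Omega(\LL)$ consists of the regular forms $\eta$ on $W$ such that $\ord_{E_i}\eta\ge-\lceil se_i\rceil$ for all $i$, that is, such that $\deg_W\eta<s$. The equivalence is now Proposition \ref{main}.

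For $W=\C^n$ and $V(P)\neq\emptyset$, the minimum $\tau$ in \eqref{minmax} exists, since the residue of the Jacobian of $P$ counts the zeros of $P$. Assertion (a) holds exactly for $s\le\tau+n$, and \eqref{minmax} follows.\fin

\noindent{\bf Remark.} The proofs of Proposition \ref{dual}, Lemma \ref{key} and Proposition \ref{main} are valid over an algebraically closed field of any characteristic, as are the results quoted from \cite{Li}.

\section{Toric and vector bundle versions}

Let $W=(\C^*)^q$ with $q\ge2$, and let $\Lambda$ be a $q$-dimensional lattice polytope with toric variety $X_\Lambda$. Let $\Lambda'$ be a lattice translate of a multiple of $\Lambda$ which has the origin in its interior. No relation is assumed between $\Lambda$ and the Newton polytopes of the $P_j$.

\begin{corollary}
The residue $\Res[Q\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_q}{x_q}/P]$ vanishes for all Laurent polynomials $Q$ supported in the interior of $\Lambda$ if and only if there are a matrix $M$ and an integer $d\geq1$ with the following properties. The entries of $MP$ are supported in $d\Lambda'$ and have no common zero on the boundary of $X_\Lambda$, and ${\rm Supp}(\det M)+\Lambda\subset qd\Lambda'$.
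\end{corollary}

\pf{Proof} Let $D_\Lambda$ and $D_{\Lambda'}$ be the toric divisors attached to the two polytopes. Apply Proposition \ref{main} with $X=X_\Lambda$, $H=D_{\Lambda'}$ and $\LL=\OO(-D_\Lambda)$. The sections of $\KK_X(D_\Lambda)$ correspond to the Laurent polynomials supported in the interior of $\Lambda$.\fin

The next corollary is a converse to the residue theorem for vector bundles, in the spirit of \cite{GH}. It holds in every dimension $q\ge2$, at the price of a modification at infinity.

\begin{corollary}
Let $\LL$ be a lattice on a completion $X$ of $W$, and suppose that $\Res[\eta/P]=0$ for all $\eta\in\Omega(\LL)$. Then there are a projective modification $X'\to X$, which is an isomorphism over $W$, and a vector bundle $\mathcal E$ on $X'$ extending $\OO_W^q$, such that $P$ extends to a section of $\mathcal E$ without zeros outside $W$ and $\det\mathcal E^*\subset\LL\,\OO_{X'}$.
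\end{corollary}

\pf{Proof} Take $M$ as in Proposition \ref{main}, and consider the sheaf of rows
$$
\mathcal F=\sum_j\OO(-d_jH)\,M_j+\OO(-NH)^{\oplus q}.
$$
For $N$ large, $v\mapsto vP$ maps $\mathcal F$ into $\OO_X$, surjectively near $|H|$, and the determinant of any $q$ local sections of $\mathcal F$ lies in $\LL$. Let $X'$ be the closure of $W$ in the Grassmannian of rank $q$ quotients of $\mathcal F$. The sheaf $\mathcal F\,\OO_{X'}$ is then the universal quotient, so it is locally free. Take $\mathcal E$ to be its dual.\fin

One might hope to reach the true range by applying \eqref{loj} to better generators of the ideal $(P)$. This is false.

\begin{prop}
For every $m\ge2$ there is a system $P$ on $\C^2$ with $3m$ simple zeros such that $\Res[Q\,dx\wedge dy/P]=0$ for $\deg Q<m$, whereas every pair $F$ which generates $(P)$ and satisfies \eqref{loj} has $\delta_1\le3$ and $\delta_2\le3$.
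\end{prop}

\pf{Proof} On the cubic $C:y^2=x^3+1$, choose $3m$ points $z_i=(x_i,y_i)$, with distinct $x_i$, whose sum for the group law is not zero. By B\'ezout's theorem, a polynomial of degree less than $m$ which vanishes at all the $z_i$ but one vanishes on $C$. Hence there are numbers $c_i$, all nonzero, such that $\sum c_iQ(z_i)=0$ whenever $\deg Q<m$.

Put $p(x)=\prod(x-x_i)$, and choose polynomials $a,b$ with $a(x_i)=1/(c_ip'(x_i))$ and $b(x_i)=y_i$. The zeros of
$$
P=\big(p(x),\ a(x)(y-b(x))\big)
$$
are the $z_i$, and the Jacobian at $z_i$ is $1/c_i$. So $\Res[Q\,dx\wedge dy/P]=\sum c_iQ(z_i)$, which proves the first assertion.

Let $F_1,F_2$ generate $(P)$. If $F_1$ vanished on $C$, then $F_2$ would have a simple zero at each $z_i$ and no other zero on the affine curve $C$. The $z_i$ would then add up to zero, contrary to their choice. So the reduced curve $\{F_1=0\}$ has degree at least $m$, by B\'ezout's theorem.

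Suppose that \eqref{loj} holds with $\delta_2>0$. On this curve $|F_2|\ge\kappa\|\zeta\|^{\delta_2}$ near infinity. So, on its normalized completion, $F_2$ has at least $m\delta_2$ poles and exactly $3m$ zeros. Thus $\delta_2\le3$, and likewise $\delta_1\le3$.\fin

\noindent{\bf Remark.} For these systems, no choice of generators and exponents lets Theorem \ref{T2} go beyond $\deg Q\le4$, while \eqref{minmax} gives at least $\deg Q<m$. The hypothesis $q\ge2$ cannot be dropped from Theorem \ref{T1}: for $W=\C$, $P=x$ and $\omega=x\,dx$, the residue is zero, but the form in (b) has modulus $|dx|$ for every choice of $M\neq0$ and $\delta_1$. Finally, we have not estimated the degrees of the entries of $M$. It would be interesting to know how small they can be taken.

\end{document}
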